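# Rigidity for the constant Q/R and constant Q-curvature equations under nonnegative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Lu proved that the nonconstant positive superharmonic solutions of the constant $Q/R$-curvature equation on $\mathbb R^n$, $n\ge5$, are the standard bubbles. We prove this on every complete manifold with nonnegative Ricci curvature, with no energy, decay or volume growth assumption, and show that the manifold must be Euclidean. Superharmonicity can be replaced by several other conditions, which are new even on $\mathbb R^n$. We also classify all positive solutions of $\Delta^2u=u^{(n+4)/(n-4)}$ on these manifolds, removing the extra hypotheses of Li, Wu and Zhou. Both results follow from a rigidity theorem for a pointwise curvature inequality, valid for every $n\ge3$.

## 1. Introduction

Throughout, $(M^n,g)$ is a smooth, complete, connected Riemannian manifold without boundary, with $\operatorname{Ric}\ge0$. We write $\operatorname{avg}_B f=|B|^{-1}\int_Bf$. For $n\ge5$ put
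$$
p=\frac{n-2}{n-4},\qquad c_n=\frac{(n+2)(n-4)}4,\qquad c_n'=\frac{n(n-4)(n^2-4)}{16}.
$$
For $0\le\theta\le1$ consider
$$
\Delta^2u=\theta\,c_n\,u^{p-1}\bigl(-\Delta u^p\bigr)+(1-\theta)\,c_n'\,u^{\frac{n+4}{n-4}},\qquad 0<u\in C^4(M). \tag{$E_\theta$}
$$
On $\mathbb R^n$, equation $(E_1)$ says that the $Q$-curvature and scalar curvature of $u^{4/(n-4)}|dx|^2$ are in the same proportion as on the unit sphere. Equation $(E_0)$ is the constant $Q$-curvature equation. Every $(E_\theta)$ is solved on $\mathbb R^n$ by the *bubbles*
$$
u(x)=\Bigl(\frac{2\lambda}{\lambda^2+|x-x_*|^2}\Bigr)^{\frac{n-4}2},\qquad\lambda>0,\quad x_*\in\mathbb R^n.
$$

### Previous results

Ge, Wang and Wei [GWW] introduced the $Q/R$ problem. They proved an Obata-type theorem on closed Einstein manifolds and asked for the classification of positive solutions of $(E_1)$ on $\mathbb R^n$.

Lu [Lu] proved that on $\mathbb R^n$ every nonconstant solution with $\Delta u\le0$ is a bubble. Lu also constructed nonconstant radial solutions that tend to a positive constant, for which $\Delta u$ and $\Delta u^p$ change sign. The classification uses the Kelvin transform and moving planes, which are unavailable on a general manifold.

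Lin [Lin] classified the solutions of $(E_0)$ on $\mathbb R^n$. Under $\operatorname{Ric}\ge0$, Ma, Wu and Wu [MWW] treated superharmonic solutions of the subcritical equation. For the critical equation, the best result we know is due to Li, Wu and Zhou [LWZ]. They show that $M=\mathbb R^n$ and $u$ is a bubble in either of two cases:

- $n=5$ and $\limsup_{x\to\infty}\Delta u\le0$;
- $\int_{B_R}u^{2n/(n-4)}=O(R^{\nu})$, where $\nu=2$ for $n=5,6$ and $\nu=n/(n-1)$ for $n\ge7$.

### New results

**Theorem A.** *Let $n\ge5$ and let $u$ be a nonconstant solution of $(E_1)$ on $M$. The following are equivalent.*

- **(a)** *$\Delta u$ does not change sign.*
- **(b)** *$\Delta u^p$ does not change sign.*
- **(c)** *$\liminf_{R\to\infty}\operatorname{avg}_{B_R(o)}u^\gamma=0$ for some $\gamma>0$ and $o\in M$.*
- **(d)** *$M$ is isometric to $\mathbb R^n$ and $u$ is a bubble.*

Lu's classification is the case $M=\mathbb R^n$, $\Delta u\le0$. Theorem A gives more even on $\mathbb R^n$. By (c), every solution that tends to zero or has finite conformal volume is a bubble, with no sign assumption. By (b), if the quotient $Q/R$ is defined everywhere and equals a positive constant, then the metric is round; one need not assume $R>0$. Lu's radial examples show that the four conditions can all fail.

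For $\theta<1$ no condition is needed.

**Theorem B.** *Let $n\ge5$ and $0\le\theta<1$. If $u$ solves $(E_\theta)$ on $M$, then $M$ is isometric to $\mathbb R^n$ and $u$ is a bubble. In particular, $\Delta^2u=u^{(n+4)/(n-4)}$ has a positive solution on $M$ only if $M$ is Euclidean.*

Both theorems rest on a result in which no equation is imposed. For $n\ge3$ and $0<v\in C^4(M)$ define
$$
S=\frac2n v\Delta v-|\nabla v|^2,\qquad Z=v\Delta v-\frac{n-2}2|\nabla v|^2,\qquad
\mathcal Q=-\frac{8\,v^{\frac{n+4}2}}{n(n^2-4)}\,\Delta\bigl(v^{-\frac n2}Z\bigr).
$$
If $g$ is Ricci-flat, then $S$ and $\mathcal Q$ are the scalar curvature and $Q$-curvature of $v^{-2}g$, divided by their values on the unit sphere.

For any $g$, if $n\ge5$ and $u=v^{-(n-4)/2}$, then $-\Delta u=\frac{n-4}2v^{-n/2}Z$, and
$$
\Delta^2u=c_n'\,\mathcal Q\,u^{\frac{n+4}{n-4}},\qquad c_nu^{p-1}(-\Delta u^p)=c_n'\,S\,u^{\frac{n+4}{n-4}}. \tag{1.1}
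$$
Thus $(E_\theta)$ reads $\mathcal Q=\theta S+1-\theta$.

**Theorem C.** *Let $n\ge3$. Suppose that $0<v\in C^4(M)$ is nonconstant and*
$$
S\ge0,\qquad(\mathcal Q-S)(S-1)\le0\qquad\text{on }M. \tag{1.2}
$$
*Then $M$ is isometric to $\mathbb R^n$ and $v=(\lambda^2+|x-x_*|^2)/(2\lambda)$ for some $\lambda>0$ and $x_*\in\mathbb R^n$.*

Theorem C covers the $Q/R$ equation with nonnegative scalar curvature in dimensions three and four. It also covers $\mathcal Q=S^\beta$ with $S>0$ and any $\beta\le1$.

The special case $S\equiv1$ is the critical Laplace equation. Its rigidity under $\operatorname{Ric}\ge0$ is studied in [CM, FMM, CFP] and in the recent preprint [R]. We claim no novelty for that case.

### Method

We first show that (1.2) forces $S\ge1$. The function $P=(Z-\frac{n-2}2)/v$ is then a subsolution of a second-order operator. When $S\equiv1$, it reduces to the known $P$-function of the second-order theory; see [CFP].

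Near a point where $P$ is almost maximal, $v$ is almost a paraboloid. Iterating this statement with the maximum principle shows first that $P$ is bounded, and then that $v$ grows quadratically on a sequence of annuli. This growth takes the place of an energy hypothesis. Section 5 derives $S\ge0$ from the assumptions of Theorems A and B.

## 2. Tools

We use the following standard consequences of $\operatorname{Ric}\ge0$. Constants depend only on $n$ and on the exponents shown.

**(T1) Comparison.** We have $|B_R(x)|\le(R/r)^n|B_r(x)|$ for $r\le R$, and $|B_R(x)|\le CR^n$. For $n\ge3$, the function $d(o,\cdot)^{2-n}$ is weakly subharmonic away from $o$. By comparison on annuli, each positive superharmonic function $f$ on $M$ satisfies $f\ge c_{f,o}(1+d(o,\cdot))^{2-n}$ with $c_{f,o}>0$.

**(T2) Cutoffs** [CC, Theorem 6.33]. Each ball $B_R$ has a *cutoff* $\chi\in C_c^\infty(B_{2R})$ with $0\le\chi\le1$, $\chi=1$ on $B_R$, and $R|\nabla\chi|+R^2|\Delta\chi|\le C$. Consequently, if $f\in C^2$ and $N\ge1$, then at a positive maximum of $\chi^Nf$,
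$$
|\nabla f|\le C_N\varrho^{-1}f,\qquad\Delta f\le C_N\varrho^{-2}f,\qquad\text{where }\varrho=R\chi. \tag{2.1}
$$

**(T3) Weak Harnack and mean value inequalities** [LS; SC, Chapter 5]. Let $f\ge0$ be locally Lipschitz on $B_{2R}$. If $f$ is superharmonic, then $\operatorname{avg}_{B_R}f\le C\inf_{B_R}f$. If $f$ is subharmonic and $\gamma>0$, then $\sup_{B_R}f^\gamma\le C_\gamma\operatorname{avg}_{B_{2R}}f^\gamma$.

**(T4) Poincaré inequality** [Bu]. We have $\int_{B_R}|f-\operatorname{avg}_{B_R}f|^2\le CR^2\int_{B_R}|\nabla f|^2$.

**(T5) Segment inequality** [CC, Theorem 2.11]. If $A_1,A_2\subset B_R$ are open and $e\ge0$ is continuous, then
$$
\int_{A_1\times A_2}\Bigl(\int_{\Gamma_{y_1y_2}}e\Bigr)\,dy_1\,dy_2\le CR\,(|A_1|+|A_2|)\int_{B_{2R}}e.
$$
Here $\Gamma_{y_1y_2}$ is the minimizing geodesic from $y_1$ to $y_2$, which is unique for almost every pair.

The next lemma adapts an argument of [Lu, Section 7].

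**Lemma 2.1.**

1. *Let $0<f\in C^2(M)$ be superharmonic, with $\ell=\inf f$. Let $w$ be locally Lipschitz and subharmonic. If $w\le Af^\beta$ for constants $A,\beta>0$, then $w\le A\ell^\beta$.*
2. *If $0<w\in C^2(M)$ and $-\Delta w\ge\kappa w$ for a continuous function $\kappa\ge0$, then $\operatorname{avg}_{B_R}\kappa\le CR^{-2}$. In particular, $\kappa$ cannot be a positive constant.*

*Proof.* (1) By (T3), $\operatorname{avg}_{B_R(o)}(f-\ell)\to0$ as $R\to\infty$. For $\delta>0$, the function $w_\delta=(w-A(\ell+\delta)^\beta)_+$ is subharmonic. It vanishes where $f\le\ell+\delta$, so it is bounded by a constant multiple of $(f-\ell)^\beta$. Apply (T3) with $\gamma=1/\beta$ and let $R\to\infty$ to get $w_\delta\equiv0$. Then let $\delta\to0$.

(2) Let $\chi$ be a cutoff for $B_R$. Multiplying by $\chi^2/w$ and integrating gives $\int\kappa\chi^2\le\int|\nabla\chi|^2$. Now use (T1). ∎

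## 3. A subsolution

In Sections 3 and 4, $n\ge3$. Set
$$
a=\frac{n(n-2)}4,\qquad s=|\nabla v|^2,\qquad U=v^{-\frac{n-2}2},\qquad P=\frac{Z-\frac{n-2}2}{v},
$$
$$
W=\Bigl|\nabla^2v-\frac{\Delta v}n g\Bigr|^2+\operatorname{Ric}(\nabla v,\nabla v)\ge0,
$$
$$
Lf=U^{-2}\operatorname{div}(U^2\nabla f)=\Delta f-(n-2)\frac{\nabla v\cdot\nabla f}v.
$$
Note that $\Delta(Uf)=ULf+f\Delta U$.

**Lemma 3.1.** *Every positive $v\in C^4(M)$ satisfies*
$$
-\Delta U=aSv^{-2}U, \tag{3.1}
$$
$$
v^2LS=\frac{n^2-4}4(S^2-\mathcal Q)-\frac4nv^2W, \tag{3.2}
$$
$$
v^3LP=a\Bigl[(S-1)Z+\frac{n+2}2(S-\mathcal Q)\Bigr]. \tag{3.3}
$$

When $g$ is Ricci-flat, (3.2) is the usual formula for the $Q$-curvature.

*Proof.* Put $J=\frac n2S$, so that $v\Delta v=J+\frac n2s$ and $Z=J+s$. The chain rule gives (3.1) and
$$
\Delta v^{-n/2}=-\tfrac n2\,v^{-\frac{n+4}2}(J-s). \tag{3.4}
$$
Hence the definition of $\mathcal Q$ becomes
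$$
\tfrac{n(n^2-4)}8\mathcal Q=-v^2\Delta Z+nv\,\nabla v\cdot\nabla Z+\tfrac n2(J^2-s^2).
$$
Bochner's formula reads $\Delta s=2W+\frac2n(\Delta v)^2+2\nabla v\cdot\nabla\Delta v$. Substituting $\Delta v=(J+\frac n2s)/v$ gives
$$
v^2\Delta s=2v^2W+\tfrac2nJ^2-\tfrac n2s^2+v\,\nabla v\cdot\nabla(2J+ns).
$$
The last two displays combine to
$$
\tfrac{n(n^2-4)}8\mathcal Q=-v^2LJ-2v^2W+\tfrac{n^2-4}{2n}J^2,
$$
which is (3.2).

Next, $UP=v^{-n/2}Z-\frac{n-2}2v^{-n/2}$. By (3.4) and (3.1),
$$
v^{\frac{n+4}2}\Delta(UP)=a\bigl(-\tfrac{n+2}2\mathcal Q+J-s\bigr),\qquad
-v^{\frac{n+4}2}P\Delta U=aS\bigl(Z-\tfrac{n-2}2\bigr).
$$
The left sides add up to $v^3LP$. Since $J-s=nS-Z$, this proves (3.3). ∎

For the rest of Sections 3 and 4, assume the hypotheses of Theorem C. By (3.1), $U$ is superharmonic. It is nonconstant, so $M$ is noncompact.

**Lemma 3.2.** *We have $S\ge1$ and $\mathcal Q\le S$ on $M$.*

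For superharmonic solutions of $(E_0)$, the bound $S\ge1$ is due to [LWZ].

*Proof.* On $\{S<1\}$ we have $\mathcal Q\ge S$ by (1.2). On this set, (3.1) and (3.2) give
$$
\Delta\bigl(U(1-S)\bigr)\ge\Bigl(\frac{n^2-4}4-a\Bigr)\frac U{v^2}\,S(1-S)\ge0.
$$
Thus $U(1-S)_+$ is subharmonic, and it is at most $U$. Lemma 2.1(1) yields $U(1-S)\le\ell:=\inf U$. Therefore
$$
-\Delta(U-\ell)=aU^{\frac4{n-2}}\,SU\ge a\,\ell^{\frac4{n-2}}(U-\ell).
$$
The strong maximum principle gives $U>\ell$, so Lemma 2.1(2) forces $\ell=0$. Hence $S\ge1$.

Where $S>1$, (1.2) gives $\mathcal Q\le S$. A point where $S=1$ is a minimum of $S$. There $LS\ge0$, and (3.2) gives $\mathcal Q\le1$. ∎

Put $h=S-1\ge0$. Since $Z=s+\frac n2S\ge h$, we obtain
$$
vP=1+s+\frac n2h,\qquad \Delta v=\frac n2P-a\frac hv,\qquad LP\ge a\frac{h^2}{v^3}. \tag{3.5}
$$
In particular, $P>0$ and $LP\ge0$.

## 4. Proof of Theorem C

The main step is the following growth lemma. Steps 2 and 3 of its proof use the almost-rigidity technique of Cheeger and Colding [CC].

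**Lemma 4.1.** *There is $\varepsilon=\varepsilon(n)\in(0,1)$ with the following property. Let $x\in M$, $\Lambda>0$ and $r=10\sqrt{v(x)/\Lambda}$. Suppose that*
$$
P\le\Lambda\ \text{ on }B_{64r}(x),\qquad P(x)\ge(1-\varepsilon)\Lambda.
$$
*Then $v(y)\ge9v(x)$ whenever $r\le d(x,y)\le2r$.*

*Proof.* Define
$$
f=\frac v{\Lambda r^2},\qquad F=1-\frac P\Lambda,\qquad H=\frac h{\Lambda v},\qquad \widehat U=\frac U{U(x)}.
$$
For the rest of this proof, derivatives, distances and volumes refer to $\hat g=r^{-2}g$. Balls are centered at $x$ unless another center is shown, and $c,C>0$ depend only on $n$.

We have $f(x)=1/100$. On $B_{64}$ we have $0\le F,H\le1$, and (3.5) and $\Delta U\le0$ give
$$
\Delta f=\tfrac n2(1-F)-aH,\qquad
|\nabla f|^2=f\bigl(1-F-\tfrac n2H\bigr)-(\Lambda r)^{-2}, \tag{4.1}
$$
$$
-\Delta(\widehat UF)\ge a\,\widehat U H^2/f. \tag{4.2}
$$
By (4.1), $|\nabla\sqrt f|\le\frac12$. Hence, on $B_{64}$,
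$$
f+|\nabla f|+|\Delta f|\le C,\qquad\widehat U=(100f)^{-\frac{n-2}2}\ge c.
$$

*Step 1: $F$ and $H$ are small on average.* The function $\widehat UF$ is nonnegative and superharmonic on $B_{64}$, and its value at $x$ is at most $\varepsilon$. By (T3),
$$
\operatorname{avg}_{B_{32}}F\le C\operatorname{avg}_{B_{32}}(\widehat UF)\le C\varepsilon.
$$
Multiply (4.2) by a cutoff for $B_{16}$ and integrate by parts twice. This gives $\operatorname{avg}_{B_{16}}H^2\le C\varepsilon$. Set
$$
e_1=\Delta f-\tfrac n2,\qquad e_2=|\nabla f|^2-f+(\Lambda r)^{-2}.
$$
By (4.1), $|e_1|+|e_2|\le C(F+H)$. Therefore
$$
\operatorname{avg}_{B_{16}}(|e_1|+|e_2|)\le C\varepsilon^{1/2}.
$$

*Step 2: the Hessian is almost constant.* Bochner's formula and $\operatorname{Ric}\ge0$ give
$$
\bigl|\nabla^2f-\tfrac12\hat g\bigr|^2\le\tfrac12\Delta e_2-\nabla f\cdot\nabla e_1-\tfrac12e_1.
$$
With a cutoff $\chi$ for $B_8$, it follows that
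$$
\int\chi\bigl|\nabla^2f-\tfrac12\hat g\bigr|^2\le\int\Bigl[\tfrac12e_2\,\Delta\chi+e_1\bigl(\nabla\chi\cdot\nabla f+\chi\Delta f-\tfrac12\chi\bigr)\Bigr].
$$
By Step 1 and the Cauchy–Schwarz inequality,
$$
\operatorname{avg}_{B_8}\bigl|\nabla^2f-\tfrac12\hat g\bigr|\le C\varepsilon^{1/4}. \tag{4.3}
$$

*Step 3: integration along a geodesic.* Let $1\le d(x,y)\le2$ and $0<\delta<1/4$. The balls $B_\delta(x)$ and $B_\delta(y)$ lie in $B_4$, and each has volume at least $c\delta^n|B_8|$. By (T5) and (4.3), some unit-speed minimizing geodesic $\Gamma:[0,l]\to B_8$ from the first ball to the second satisfies
$$
\int_0^l\bigl|\phi''-\tfrac12\bigr|\le C\delta^{-n}\varepsilon^{1/4},\qquad\text{where }\phi=f\circ\Gamma.
$$
Here $1-2\delta\le l\le3$. Since $\phi>0$,
$$
\phi(0)+\phi(l)=2\phi(l/2)+\int_0^l\min(t,l-t)\,\phi''(t)\,dt\ge\frac{l^2}8-C\delta^{-n}\varepsilon^{1/4}.
$$
Using $|\nabla f|\le C$, we conclude that
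$$
f(y)\ge\frac18-\frac1{100}-C\delta-C\delta^{-n}\varepsilon^{1/4}.
$$
Choose first $\delta$ and then $\varepsilon$ small, depending only on $n$. Then $f(y)\ge9/100=9f(x)$. ∎

Fix this $\varepsilon$.

**Lemma 4.2.** *Let $0<\rho\le\infty$. Suppose that $P\le\Lambda$ on $B_\rho(x_0)$ and $P(x_0)\ge(1-\varepsilon)\Lambda$.*

1. *If $\rho<\infty$, then $\Lambda\rho^2\le650^2\sup_{B_\rho(x_0)}v$.*
2. *If $\rho=\infty$, there are points $x_k$ and radii $r_k\to\infty$ such that $d(x_0,x_k)\le r_k/2$ and $v\ge\frac9{100}\Lambda r_k^2$ on $B_{2r_k}(x_k)\setminus B_{r_k}(x_k)$.*

*Proof.* Starting from $x_0$, we construct points $x_k\in B_\rho(x_0)$ such that
$$
P(x_k)\ge(1-\varepsilon)\Lambda,\qquad d(x_0,x_k)\le r_k/2,\qquad\text{where }r_k=10\sqrt{v(x_k)/\Lambda}.
$$
Given $x_k$, stop if $65r_k>\rho$. Otherwise Lemma 4.1 applies at $x_k$.

Since $LP\ge0$ and $M$ is noncompact, the maximum principle gives a point $x_{k+1}$ with $d(x_k,x_{k+1})=r_k$ and $P(x_{k+1})\ge P(x_k)$. Lemma 4.1 gives $r_{k+1}\ge3r_k$. Moreover $d(x_0,x_{k+1})\le\frac32r_k$, which is at most $r_{k+1}/2$ and less than $\rho$. This completes the inductive step.

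If $\rho<\infty$, the process stops, and the inequality $65r_k>\rho$ gives (1). If $\rho=\infty$, it never stops, and Lemma 4.1 gives (2). ∎

**Proof of Theorem C.**

*Step 1: $P$ is bounded.* Fix $o\in M$. Applying (T1) to $U$ gives $v\le A(1+d(o,\cdot))^2$ for some $A>0$.

Let $y\in M$ and $R=1+d(o,y)$. Choose $x_0$ maximizing $(R-d(y,\cdot))^2P$ on $\overline{B_R(y)}$, and put
$$
D=R-d(y,x_0)>0,\qquad\delta=1-\sqrt{1-\varepsilon},\qquad\Lambda=\frac{P(x_0)}{1-\varepsilon}.
$$
By maximality, $P\le\Lambda$ on $B_{\delta D}(x_0)\subset B_R(y)$. Lemma 4.2(1) gives
$$
R^2P(y)\le D^2\Lambda\le C\sup_{B_R(y)}v\le4CAR^2.
$$
Thus $P\le4CA$ on $M$.

*Step 2: $P$ is constant.* Now let $\Lambda=\sup_MP$, and choose $x_0$ with $P(x_0)\ge(1-\varepsilon)\Lambda$. Take $x_k$ and $r_k$ from Lemma 4.2(2), and let $\chi_k$ be a cutoff for $B_{r_k}(x_k)$. This ball contains $B_{r_k/2}(x_0)$. Testing $\operatorname{div}(U^2\nabla P)\ge0$ with $\chi_k^2P$ gives
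$$
\int_{B_{r_k/2}(x_0)}U^2|\nabla P|^2\le4\Lambda^2\int v^{2-n}|\nabla\chi_k|^2\le C_\Lambda\,r_k^{4-2n}\,r_k^{-2}\,r_k^n=C_\Lambda\,r_k^{2-n}.
$$
The right side tends to zero, so $P$ is constant.

*Step 3: rigidity.* By (3.5), $h\equiv0$. Then (3.3) gives $\mathcal Q=S=1$, and (3.2) gives $W=0$. Hence $\nabla^2v=\frac P2g$, where $P$ is a positive constant.

A complete manifold carrying such a function is Euclidean, by Tashiro's theorem [Ta]. Thus $v=v(x_*)+\frac P4|x-x_*|^2$ for some $x_*$. The identity $vP=1+s$ gives $v(x_*)=1/P$. Take $\lambda=2/P$. ∎

## 5. The sign of the scalar curvature

Let $n\ge5$ and let $u$ solve $(E_\theta)$. Following [Lu], put
$$
\alpha=\frac2{n-4}=p-1,\qquad q=1+2\alpha,\qquad K=\frac{\theta c_np}q,\qquad\tau=\Delta u+Ku^q.
$$
Expanding $\Delta u^p$ and $\Delta u^q$ gives
$$
\Delta\tau=qK\alpha\,u^{q-2}|\nabla u|^2+(1-\theta)c_n'\,u^{1+4\alpha}\ge0. \tag{5.1}
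$$

### 5.1. An upper bound for $\tau$ without sign assumptions

**Proposition 5.1.** *Let $o\in M$ and $R>0$.*

1. *If $\theta<1$, then $\tau(o)\le C(n,\theta)R^{-n/2}$.*
2. *If $\theta=1$ and $\gamma>0$, then $\tau(o)\le C(n,\gamma)\bigl[R^{-n/2}+(\operatorname{avg}_{B_R(o)}u^\gamma)^{q/\gamma}\bigr]$.*

*Proof.* We may assume $\tau(o)>0$. Let $N=n/2$ in case (1), and $N=\max(n/2,nq/\gamma)$ in case (2). Choose $x$ maximizing $(R-d(o,\cdot))^N\tau$ on $\overline{B_R(o)}$, and put $D=R-d(o,x)>0$. Then
$$
\tau(o)\le(D/R)^N\tau(x). \tag{5.2}
$$
Let $\eta\in(0,1)$ be a small constant, to be chosen depending only on $n$. By maximality, there is $\delta=\delta(\eta,N)\in(0,1/8)$ such that $\tau\le(1+\eta)\tau(x)$ on $B_{8\rho}(x)$, where $\rho=\delta D$.

The change $(g,u)\mapsto(\rho^{-2}g,\rho^{(n-4)/2}u)$ preserves $(E_\theta)$ and multiplies both $\tau$ and $u^q$ by $\rho^{n/2}$. Make this change, center all balls at $x$, and write $\tau_0=\tau(x)$.

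The function $(1+\eta)\tau_0-\tau$ is nonnegative and superharmonic on $B_8$. Apply (T3), and then test $\Delta\tau=\Delta(\tau-\tau_0)$ with a cutoff for $B_2$. We obtain
$$
\operatorname{avg}_{B_4}|\tau-\tau_0|\le C\eta\tau_0,\qquad\operatorname{avg}_{B_2}\Delta\tau\le C\eta\tau_0, \tag{5.3}
$$
with $C=C(n)$. If $\chi$ is a cutoff for $B_1$, then $\int\chi\tau=\int(u\Delta\chi+K\chi u^q)$. For small $\eta$, the first estimate in (5.3) therefore yields
$$
\tau_0\le C\operatorname{avg}_{B_2}(u+u^q)\le C\bigl(1+\operatorname{avg}_{B_2}u^q\bigr). \tag{5.4}
$$

*Case (1).* By (5.1) and (5.3), $\operatorname{avg}_{B_2}u^{1+4\alpha}\le C(n,\theta)\tau_0$. Since $q<1+4\alpha$, Hölder's inequality and (5.4) give $\tau_0\le C(n,\theta)$. In the original scale this says $\tau(x)\le CD^{-n/2}$. Now (5.2) proves (1).

*Case (2).* Put $w=u^{q/2}$ and $\mu=\operatorname{avg}_{B_2}w$. By (5.1), $\Delta\tau$ is a positive constant multiple of $|\nabla w|^2$. So (5.3) and (T4) give
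$$
\operatorname{avg}_{B_2}|w-\mu|^2\le C\eta\tau_0.
$$
For small $\eta$, inserting this into (5.4) gives $\tau_0\le C(n)(1+\mu^2)$.

Suppose $\mu>1$. Then $\operatorname{avg}_{B_2}|w-\mu|^2\le C\eta\mu^2\le\mu^2/8$, after decreasing $\eta$ once more. By Chebyshev's inequality, $w\ge\mu/2$ on at least half of $B_2$. Hence $\mu^2\le C(\operatorname{avg}_{B_2}u^\gamma)^{q/\gamma}$.

Whether or not $\mu>1$, we have in the original scale
$$
\tau(x)\le C\rho^{-n/2}+C\bigl(\operatorname{avg}_{B_{2\rho}(x)}u^\gamma\bigr)^{q/\gamma}.
$$
By (T1), $|B_R(o)|\le(R/\rho)^n|B_{2\rho}(x)|$. The choice of $N$ then gives
$$
\tau(x)\le C(R/D)^N\Bigl[R^{-n/2}+\bigl(\operatorname{avg}_{B_R(o)}u^\gamma\bigr)^{q/\gamma}\Bigr].
$$
Together with (5.2), this proves (2). ∎

### 5.2. From $\tau\le0$ to $S\ge0$

The next estimate is due to Lu for $M=\mathbb R^n$, $\theta=1$, and to Ma, Wu and Wu for $\theta=0$. Estimates of this type go back to [FWX]. We follow the continuity argument of [MWW].

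**Proposition 5.2.** *If $\tau\le0$ on $M$, then $\tau+\alpha|\nabla u|^2/u\le0$. In particular, $\Delta u^p\le0$.*

*Proof.* Set
$$
\phi=\log u,\qquad X=\nabla\phi,\qquad\sigma=|X|^2,\qquad k=Ku^{2\alpha},\qquad t=-\tau/u\ge0.
$$
Then $\Delta\phi=-(t+k+\sigma)$ and $\nabla k=2\alpha kX$. Equation (5.1) and Bochner's formula give
$$
\Delta t\le-2X\cdot\nabla t+t(t+k)-q\alpha k\sigma,
$$
$$
\Delta\sigma\ge2|\nabla^2\phi|^2-2X\cdot\nabla(t+\sigma)-4\alpha k\sigma.
$$
For $b\ge0$ let $f_b=b\sigma-t$. Substitute $\nabla t=b\nabla\sigma-\nabla f_b$ and $X\cdot\nabla\sigma=2\nabla^2\phi(X,X)$ to get
$$
\Delta f_b+2(1-b)X\cdot\nabla f_b\ge2b\,|\nabla^2\phi-bX\otimes X|^2-2b^3\sigma^2-t(t+k)+\alpha(q-4b)k\sigma.
$$
The tensor on the right has trace $-(t+k+(1+b)\sigma)$. Where $\sigma>0$, put $\xi=t/\sigma$. Using $|T|^2\ge(\operatorname{tr}T)^2/n$ and discarding a nonnegative multiple of $k^2$, we obtain
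$$
\Delta f_b+2(1-b)X\cdot\nabla f_b\ge\Phi(b,\xi)\,\sigma^2+\Psi(b,\xi)\,k\sigma, \tag{5.5}
$$
where
$$
\Phi(b,\xi)=\tfrac{2b}n(1+b+\xi)^2-2b^3-\xi^2,\qquad
\Psi(b,\xi)=\tfrac{4b}n(1+b+\xi)-\xi+\alpha(q-4b).
$$

Let $c$ be the largest number in $[0,\alpha]$ such that $f_c\le0$ on $M$. It exists because $f_0\le0$ and the condition is closed. Suppose $c<\alpha$, which is equivalent to $\frac2n(1+2c)>c$. Then
$$
\Psi(c,c)\ge(\alpha-c)+2(\alpha-c)^2>0,\qquad\Phi(c,c)=c(1+2c)\bigl[\tfrac2n(1+2c)-c\bigr].
$$
Thus $\Phi(c,c)>0$ if $c>0$. If $c=0$, we use instead that $\Phi(b,\xi)\ge\frac{2b}n-2b^3-b^2>0$ for small $b>0$ and $0\le\xi\le b$. In either case there are $b\in(c,\alpha)$ and $\delta>0$ such that $\Phi(b,\xi)\ge\delta$ and $\Psi(b,\xi)\ge0$ for all $\xi\in[c,b]$.

On $\{f_b>0\}$ we have $0<f_b\le b\sigma$ and $\xi\in[c,b]$. Let $\chi$ be a cutoff for $B_R(o)$. At a positive maximum of $\chi^2f_b$, (2.1) and (5.5) give
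$$
\delta\sigma^2\le C\sigma\bigl(\varrho^{-2}+\varrho^{-1}\sqrt\sigma\bigr).
$$
Hence $\sigma\le C\varrho^{-2}$ at that point, so $\chi^2f_b\le CR^{-2}$ everywhere, with $C$ independent of $R$. Letting $R\to\infty$ gives $f_b\le0$, contrary to the choice of $c$.

Therefore $f_\alpha\le0$, which is the first assertion. The second follows from $\Delta u^p=pu^{p-1}(\Delta u+\alpha|\nabla u|^2/u)$ and $K\ge0$. ∎

### 5.3. Nonpositive scalar curvature

**Proposition 5.3.** *If $u$ solves $(E_1)$ and $\Delta u^p\ge0$ on $M$, then $u$ is constant.*

*Proof.* Put $z=-\Delta u$, $\zeta=z/u$, $\sigma=|\nabla u|^2/u^2$ and $\kappa=qKu^{2\alpha}$. The equation and the hypothesis say that
$$
\Delta z=\kappa u(\alpha\sigma-\zeta)\ge0. \tag{5.6}
$$

We first show that $z\le0$. Let $\psi=u+\sqrt u$ and $f=z/\psi$. Where $z>0$,
$$
f\le\zeta,\qquad\frac{|\nabla\psi|}\psi\le\sqrt\sigma,\qquad-\frac{\Delta\psi}\psi\ge\frac\zeta2+\frac\sigma{4(1+\sqrt u)}.
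$$
Let $N=2+\frac1{2\alpha}$, and let $\chi$ be a cutoff for $B_R(o)$. At a positive maximum of $\chi^Nf$, expand $\Delta z=\Delta(f\psi)$, divide by $z$, and use (2.1). This gives
$$
\frac{\kappa(\alpha\sigma-\zeta)}\zeta+\frac\zeta2+\frac\sigma{4(1+\sqrt u)}\le C_0\bigl(\varrho^{-2}+\varrho^{-1}\sqrt\sigma\bigr). \tag{5.7}
$$
All three terms on the left are nonnegative. At least one of the following cases holds.

- *$\alpha\sigma\le2\zeta$.* Then (5.7) gives $\zeta\le C\varrho^{-2}$.
- *$\alpha\sigma>2\zeta$ and $\sqrt{\alpha\kappa/2}\ge C_0/\varrho$.* The first term of (5.7) is at least $\alpha\kappa\sigma/(2\zeta)$, and
$$
\frac{\alpha\kappa\sigma}{2\zeta}+\frac\zeta4\ge\sqrt{\alpha\kappa\sigma/2}\ge C_0\varrho^{-1}\sqrt\sigma.
$$
Again $\zeta\le C\varrho^{-2}$.
- *$\sqrt{\alpha\kappa/2}<C_0/\varrho$.* Then $\sqrt u\le C\varrho^{-1/(2\alpha)}$. By Young's inequality, the third term on the left of (5.7) absorbs the gradient term on the right, leaving
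$$
\zeta\le C(1+\sqrt u)\varrho^{-2}\le C(\varrho^{-2}+\varrho^{-N}).
$$

In every case $\chi^Nf\le C(R^{-2}+R^{-N})$ on $M$. Letting $R\to\infty$ gives $z\le0$.

Now $w=\Delta u$ is nonnegative, and (5.6) gives $-\Delta w\ge\kappa w$. If $w\not\equiv0$, then $w>0$ by the strong maximum principle. Lemma 2.1(2) then gives $\operatorname{avg}_{B_R}u^{2\alpha}\le CR^{-2}$. Since $u$ is subharmonic, (T3) forces $u\equiv0$, which is impossible. Thus $w\equiv0$, and (5.6) gives $\nabla u\equiv0$. ∎

## 6. Proofs of Theorems A and B

Let $u$ be a nonconstant solution of $(E_\theta)$, and put $v=u^{-2/(n-4)}$. By (1.1),
$$
(\mathcal Q-S)(S-1)=-(1-\theta)(S-1)^2\le0,
$$
and $S\ge0$ exactly when $\Delta u^p\le0$. Theorem C and Proposition 5.2 therefore give the following criterion.

> (∗) If $\Delta u^p\le0$ on $M$, or if $\tau\le0$ on $M$, then $M$ is Euclidean and $u$ is a bubble.

**Proof of Theorem B.** Positive constants do not solve $(E_\theta)$ when $\theta<1$. Letting $R\to\infty$ in Proposition 5.1(1) gives $\tau\le0$. Apply (∗). ∎

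**Proof of Theorem A.** A bubble tends to zero at infinity and satisfies $\Delta u^p<0$, hence also $\Delta u<0$. So (d) implies (a), (b) and (c).

*(b) implies (d).* Proposition 5.3 excludes $\Delta u^p\ge0$. Hence $\Delta u^p\le0$, and (∗) applies.

*(a) implies (d).* If $\Delta u\ge0$, then $\Delta u^p\ge0$, which is again excluded. So $\Delta u\le0$, and the subharmonic function $\tau$ satisfies $\tau\le Ku^q$. With $\ell=\inf u$, Lemma 2.1(1) gives $\tau\le K\ell^q$. Therefore
$$
-\Delta(u-\ell)\ge K(u^q-\ell^q)\ge Kq\,\ell^{q-1}(u-\ell).
$$
Since $u>\ell$ by the strong maximum principle, Lemma 2.1(2) gives $\ell=0$. Thus $\tau\le0$, and (∗) applies.

*(c) implies (d).* By (T1), condition (c) holds for every center if it holds for one. Proposition 5.1(2) then gives $\tau\le0$ on $M$, and (∗) applies. ∎
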